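# The formal dimension of spherical holomorphic discrete series as a Gindikin–Karpelevič integral

Claude

*Autonomous unpublished manuscript*

## Abstract

Krötz proved that a representation of the holomorphic discrete series of a compactly causal symmetric space $H\backslash G$ has formal dimension $d(\lambda)=d(\lambda)^G c(\lambda+\rho)$. His proof averages a highest weight vector over $H$ for large $\lambda$ and then continues the result analytically. We give a direct proof. One change of variables turns the integral defining $d(\lambda)$ into a Gindikin–Karpelevič integral for a Riemannian symmetric space. This yields the criterion for square integrability and the value of $d(\lambda)$ for all parameters at once.

**Keywords:** Formal dimension, causal symmetric space, holomorphic discrete series, Gindikin–Karpelevič formula.

**AMS classification:** 22E46, 43A85.

## Introduction

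Let $H\backslash G$ be a simply connected compactly causal symmetric space and $Z$ the center of $G$. Consider a unitary highest weight representation $(\pi_\lambda,\mathcal H_\lambda)$ of $G$ whose minimal $K$-type $F(\lambda)$ is $H\cap K$-spherical. Given a highest weight vector $v_\lambda$ and an $H$-fixed hyperfunction vector $\nu\ne0$, the *formal dimension* is defined by
$$\frac1{d(\lambda)}=\frac1{|\langle v_\lambda,\nu\rangle|^2}\int_{HZ\backslash G}|\langle\pi_\lambda(g)v_\lambda,\nu\rangle|^2\,d\mu_{HZ\backslash G}.$$
The main theorem of [Kr01] (Theorem IV.15 there) has two parts. The first goes back to Hilgert, Ólafsson and Ørsted (cf. [ÓØ91], [HÓØ91]). It says that $\pi_\lambda$ lies in the relative discrete series of $H\backslash G$ exactly when $\langle\lambda+\rho,\alpha\rangle<0$ for all positive non-compact restricted roots $\alpha$. The second says that then
$$d(\lambda)=d(\lambda)^G\,c(\lambda+\rho).$$
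Here $d(\lambda)^G$ is Harish-Chandra's formal dimension for $G$, the function $c$ is the $c$-function of the $c$-dual space $H^c\backslash G^c$, and the product is continued analytically. Spaces of Cayley type had been treated in [Ch98].

In [Kr01] the formula is obtained for large $\lambda$ from an Averaging Theorem, which is proved with complex Ol'shanskiĭ semigroups; see also the survey [KrÓl02b]. The passage to all $\lambda$ uses the doubly restricted root system, an identity of convex cones, estimates for spherical functions and an identity theorem on tube domains.

Our proof uses none of these. Its model is the quadric $|z|^2-|y|^2=1$ in $\mathbb C\times\mathbb R^m$. There the invariant measure is $d(\arg z)\,dy$. The squared norm of $z^{-k}$ is thus a multiple of $\int_{\mathbb R^m}(1+|y|^2)^{-k}dy$, which is the $c$-function of real hyperbolic space. The key result, Theorem III.1, provides such coordinates on every compactly causal space. It leads to
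$$d(\lambda)=2^n\dim F(\lambda)\,\frac{c_0(\lambda+\rho)}{c_+(-\lambda-\rho)},\qquad n=\dim_{\mathbb C}G/K,$$
where $c_0$ and $c_+$ are the contributions of the compact and the non-compact roots to the $c$-function of the *Riemannian* space $K^c\backslash G^c$. The integral $c_+(-\lambda-\rho)$ converges precisely in the discrete series range. Krötz's formula follows by comparing Gamma factors, one root at a time.

The identification of the norm with $c_+(-\lambda-\rho)$ appears to be new. The other ingredients have predecessors.

- The product formula for $c$, and the idea of proving it by the induction of [GiKa62], are due to Krötz and Ólafsson [KrÓl02a]. It is quoted in [Kr01]. We prove it along with the formula for $c_+$, replacing [KrÓl02a, Th. II.5, II.7] by one norm estimate.
- The hyperbolic sine map of Section III is, up to normalization, a restriction of the symplectic duality map of Di Scala and Loi [DL08].
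- Grouping Weyl's product by restricted roots is familiar from compact symmetric spaces (cf. [GiGo13]).
- The functions $f_v$ of Section IV are those of Flensted-Jensen and Ólafsson–Ørsted (cf. [FJ80], [ÓØ91]). The integration over $K$ by Schur orthogonality follows [HC56] and [Kr01, Prop. IV.10].

## I. Causal symmetric spaces

This section fixes the notation and the measures, and lists the classical results on which the proof rests.

### Lie algebras and groups

Let $(\mathfrak g,\tau)$ be compactly causal (cf. [HiÓl96]). Thus $\mathfrak g$ is semisimple, $\mathfrak g=\mathfrak h+\mathfrak q=\mathfrak k+\mathfrak p$ are the decompositions for $\tau$ and a commuting Cartan involution $\theta$, and there is $Z_0\in\mathfrak z(\mathfrak k)\cap\mathfrak q$ such that $\operatorname{ad}Z_0$ is a complex structure on $\mathfrak p$. We write $\mathfrak h_{\mathfrak k}=\mathfrak h\cap\mathfrak k$, and so on.

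Put $X_0=-iZ_0$. The eigenspaces of $\operatorname{ad}X_0$ for $1,0,-1$ are $\mathfrak p^+,\mathfrak k_{\mathbb C},\mathfrak p^-$. Both $\tau$ and the conjugation $X\mapsto\overline X$ with respect to $\mathfrak g$ interchange $\mathfrak p^\pm$. The Killing form $B$ gives the norm $|X|^2=-B(X,\theta\overline X)$ and the inner product of weights. The map $\operatorname{ad}Z_0$ is an isometry of $\mathfrak q_{\mathfrak p}$ onto $\mathfrak h_{\mathfrak p}$, and both spaces have dimension $n=\dim_{\mathbb C}\mathfrak p^+$.

The $c$-dual $\mathfrak g^c=\mathfrak h+i\mathfrak q$ has the Cartan involution $\theta^c=\theta\tau$, with decomposition $\mathfrak k^c+\mathfrak p^c$. On $\mathfrak g^c$ we have $\overline X=\tau X$. The centralizer of $X_0$ in $\mathfrak g^c$ is $\mathfrak g(0)=\mathfrak h_{\mathfrak k}+i\mathfrak q_{\mathfrak k}$. Choose $\mathfrak a\subseteq i\mathfrak q_{\mathfrak k}$ maximal abelian. It contains $X_0$, so it is maximal abelian in $\mathfrak p^c$. Extend $i\mathfrak a$ to a Cartan subalgebra $\mathfrak t=\mathfrak t_{\mathfrak h}+i\mathfrak a$ of $\mathfrak k$. Functionals on $\mathfrak a$ are extended by zero on $\mathfrak t_{\mathfrak h}$.

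Let $\hat\Delta=\Delta(\mathfrak g_{\mathbb C},\mathfrak t_{\mathbb C})$ and $\Delta=\Delta(\mathfrak g^c,\mathfrak a)$. For $\alpha\in\Delta$ we write $\mathfrak g^\alpha\subseteq\mathfrak g^c$ for the root space, $m_\alpha$ for its dimension and $\check\alpha$ for the coroot. Fix compatible positive systems containing the sets $\hat\Delta_n^+$ and $\Delta_n^+$ of roots with value $1$ on $X_0$. The remaining positive restricted roots form $\Delta_k^+$. The half sums of positive roots, with multiplicities, are $\hat\rho$ and $\rho$. The sums of the positive and of the negative root spaces in $\mathfrak g^c$ split as $\mathfrak n=\mathfrak n_k^++\mathfrak n_n^+$ and $\overline{\mathfrak n}=\mathfrak n_k^-+\mathfrak n_n^-$, where $\mathfrak n_n^\pm=\mathfrak p^\pm\cap\mathfrak g^c$ is abelian. The map $Y\mapsto Y+\overline Y$ is a linear isomorphism $\mathfrak n_n^-\to\mathfrak h_{\mathfrak p}$.

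Let $G$ be simply connected with Lie algebra $\mathfrak g$, and let $H,K$ be the analytic subgroups for $\mathfrak h,\mathfrak k$. Then $H=G^\tau$, the group $H\cap K$ is connected, and $Z\subseteq K$. All other groups are analytic subgroups of the adjoint group $G_{\mathbb C}$ of $\mathfrak g_{\mathbb C}$, denoted by the corresponding capital letters. In particular $H^c=\operatorname{Ad}(H)\subseteq G^c$, the group $K(0)=\operatorname{Ad}(H\cap K)$ is compact, and $G(0)=K(0)AN_k^+$ is an Iwasawa decomposition.

### Measures and classical results

We give $K/Z$ and $K(0)$ mass one, and subspaces of $\mathfrak p$ their Euclidean measure. The measure $dY$ on $\mathfrak n_n^-$ is transported from $\mathfrak h_{\mathfrak p}$. The spaces $G/Z$, $H^c$ and $HZ\backslash G$ are parametrized by $\exp(X)k$, with $X$ in $\mathfrak p$, $\mathfrak h_{\mathfrak p}$ and $\mathfrak q_{\mathfrak p}$, respectively. We normalize their invariant measures to have density $1$ at $X=0$ with respect to $dX\,dk$.

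**(A)** (Strongly orthogonal roots, [Hel78, Ch. VIII, §7].) Each $X\in\mathfrak p$ can be written as $\sum_jt_j(E_j+\overline E_j)$ with $t_j\in\mathbb R$ and $E_j\in\mathfrak p^+$, where the $(E_j,H_j,\overline E_j)$ are mutually commuting $\mathfrak{sl}_2$-triples.

**(B)** (Hermann's description of the bounded domain, [Wo72].) If $Y\in\mathfrak p^-$ and $\exp Y\in\operatorname{Ad}(G)K_{\mathbb C}P^+$, then $\operatorname{ad}(Y+\overline Y)$ has operator norm less than $2$.

**(C)** (Mostow's decomposition, [Mo55].) The map $(X',X,k)\mapsto\exp(X')\exp(X)k$ is an analytic diffeomorphism $\mathfrak h_{\mathfrak p}\times\mathfrak q_{\mathfrak p}\times K\to G$.

**(D)** (Harish-Chandra, [HC56, Th. 4].) The formal dimension of the holomorphic discrete series of $G$ is the polynomial
$$d(\lambda)^G=\dim F(\lambda)\prod_{\hat\alpha\in\hat\Delta_n^+}\frac{-\langle\lambda+\hat\rho,\hat\alpha\rangle}{2\pi},$$
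where $\dim F(\lambda)$ is given by Weyl's formula.

To check that $(2\pi)^{-n}$ is the right constant for our measure, take $\lambda=-sB(X_0,\cdot)$. In the notation of (A), a unit highest weight vector satisfies $|\langle\pi_\lambda(\exp X)v_\lambda,v_\lambda\rangle|^2=\prod_j(\cosh t_j)^{-s|H_j|^2}$, and $|X|^2=\sum_j t_j^2|H_j|^2$. Laplace's method gives $1/d(\lambda)^G\sim(2\pi/s)^n$ as $s\to\infty$.

## II. The $c$-functions

Here we evaluate a Riemannian and a causal $c$-function by the same induction, and compute their product.

**Definition II.1.** Put $L_+=K^c$ and $L_-=H^c$. If $g\in L_\pm aN$ with $a\in A$, then $a$ is unique and we write $a_\pm(g)=a$. Powers of $a_-(g)$ are read as $0$ outside the open set $H^cAN$. For $\mu\in\mathfrak a_{\mathbb C}^*$ set
$$c(\mu)=\int_{\overline N}a_-(\overline n)^{-\mu-\rho}\,d\overline n,\qquad c_0(\mu)=\int_{N_k^-}a_+(\overline n)^{-\mu-\rho}\,d\overline n,\qquad c_\pm(\mu)=\int_{\mathfrak n_n^-}a_\pm(\exp Y)^{-\mu-\rho}\,dY.$$
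The measure on $N_k^-$ is fixed by $c_0(\rho)=1$, and $\overline N=N_k^-\exp\mathfrak n_n^-$ carries the product measure. ∎

Write $\overline n\in N_k^-$ as $kb$ with $k\in K(0)$ and $b\in a_+(\overline n)N_k^+$. Then
$$a_-(\overline n\exp Y)^{-\mu-\rho}=a_+(\overline n)^{-\mu-\rho}\,a_-(\exp\operatorname{Ad}(b)Y)^{-\mu-\rho}.$$
Since $b=k^{-1}\overline n$ acts on $\mathfrak n_n^-$ with determinant $1$, we recover the factorization of [FHÓ94]:
$$c(\mu)=c_0(\mu)\,c_-(\mu).\tag{2.1}$$
The same determinant shows that the non-compact roots do not contribute to $a_+(\overline n)^\rho$. So $c_0$ is Harish-Chandra's $c$-function of $G(0)$. It is meromorphic, and holomorphic where $\operatorname{Re}\langle\mu,\alpha\rangle>0$ for all $\alpha\in\Delta_k^+$ (cf. [Hel84, Ch. IV, §6]).

**Remark II.2.** In [Kr01] the function $c_-$ is called $c_\Omega$, and $G^c$ is simply connected. The computations of this section hold verbatim in any covering of $G^c$.

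Our measures satisfy the two conventions used there, read modulo the center. First, $\mu_{HZ\backslash G}$ is the quotient of the measures on $G/Z$ and $H^c$. Second, $a_-(\overline n)^{-2\rho}d\overline n$ corresponds to the measure on $H^c/Z_{H^c}(\mathfrak a)$. Each is an equality of invariant measures, and holds at the base point by construction. ∎

**Proposition II.3.** *Put $\mu_\alpha=\langle\mu,\alpha\rangle/|\alpha|^2$ and $\kappa=\prod_{\alpha\in\Delta_n^+}(2\sqrt\pi/|\alpha|)^{m_\alpha}$. Then*
$$c_+(\mu)=\kappa\prod_{\alpha\in\Delta_n^+}\frac{\Gamma(\mu_\alpha)}{\Gamma(\mu_\alpha+\frac{m_\alpha}2)},\qquad c_-(\mu)=\kappa\prod_{\alpha\in\Delta_n^+}\frac{\Gamma(1-\mu_\alpha-\frac{m_\alpha}2)}{\Gamma(1-\mu_\alpha)}.$$
*The first integral converges absolutely if and only if $\operatorname{Re}\mu_\alpha>0$ for all $\alpha\in\Delta_n^+$. The second does so if and only if $\operatorname{Re}\mu_\alpha<1-\frac{m_\alpha}2$ for all $\alpha\in\Delta_n^+$.*

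**Proof.** Fix a sign $\varepsilon$ and put $\Phi=a_\varepsilon^{-\mu-\rho}$. We take $\mu$ real and compute in $[0,\infty]$. Once convergence is settled, the same computation applies to complex $\mu$.

Choose $\xi\in\mathfrak a$ on which the roots in $\Delta^+$ take distinct positive values. Fix $\alpha\in\Delta_n^+$ and write $m=m_\alpha$. Let $\mathfrak v$ be the sum of the $\mathfrak g^{-\beta}$ with $\beta\in\Delta_n^+$ and $\beta(\xi)<\alpha(\xi)$. Set
$$\Psi(g)=\int_{\mathfrak v}\Phi(g\exp V)\,dV.$$
Every $Y\in\mathfrak g^{-\alpha}$ has the form $y\overline E$, where $y\ge0$ and $(E,\check\alpha,\overline E)$ is an $\mathfrak{sl}_2$-triple. Here $|E\pm\overline E|=|\check\alpha|=2/|\alpha|$. We claim that
$$\Psi(\exp Y)=\begin{cases}(1+\varepsilon y^2)^{-\mu_\alpha-m/2}\,\Psi(1)&\text{if }1+\varepsilon y^2>0,\\[2pt] 0&\text{otherwise.}\end{cases}\tag{2.2}$$

*Step 1: The first case.* Let $\mathfrak u$ be the sum of the root spaces for the roots which are positive on $\xi-\alpha(\xi)X_0$. This nilpotent subalgebra is normalized by $\mathfrak a$ and $\mathfrak g^{\pm\alpha}$, and
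$$\mathfrak u=\mathfrak v\oplus(\mathfrak u\cap\mathfrak n),\qquad\mathfrak n=\tau\mathfrak v\oplus\mathfrak g^\alpha\oplus(\mathfrak u\cap\mathfrak n).$$
As $\Phi$ is right $N$-invariant, $\Psi(g)$ is the invariant integral of $u\mapsto\Phi(gu)$ over $U/(U\cap N)$. Let $\delta\in\mathfrak a^*$ be the trace of $\mathfrak a$ on $\tau\mathfrak v$. Conjugation by $b\in a\exp\mathfrak g^\alpha$, $a\in A$, preserves $U$ and $U\cap N$, and has Jacobian $a^{-\delta}$ on the quotient. Hence
$$\Psi(lb)=a^{-\mu-\rho+\delta}\,\Psi(1)\qquad(l\in L_\varepsilon).$$
The trace of $\mathfrak a$ on $\mathfrak u$ is $2\rho-m\alpha-2\delta$. It vanishes on the commutator $\check\alpha=[E,\overline E]$, so $(\rho-\delta)(\check\alpha)=m$. Finally, $\overline E-\varepsilon E$ lies in the Lie algebra of $L_\varepsilon$, and a computation in $SL(2,\mathbb R)$ gives
$$\exp Y\in L_\varepsilon\exp\big(\tfrac12\log(1+\varepsilon y^2)\,\check\alpha\big)\exp(\mathbb RE).$$
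This proves the first case.

*Step 2: The second case.* Here $\varepsilon=-1$. Suppose that $Y'\in Y+\mathfrak v$ and $\exp Y'\in H^cAN$. The orthogonal projection of $[Y'+\overline{Y'},\check\alpha]$ to $\mathfrak g^\alpha+\mathfrak g^{-\alpha}$ is $2y(\overline E-E)$, which has norm $2y|\check\alpha|$. Since $H^cAN\subseteq\operatorname{Ad}(G)K_{\mathbb C}P^+$, (B) forces $y<1$. Thus $\Psi(\exp Y)=0$ for $y\geq1$.

*Step 3: Induction.* By (2.2), enlarging $\mathfrak v$ to $\mathfrak v+\mathfrak g^{-\alpha}$ multiplies the integral of $\Phi\circ\exp$ by
$$\Big(\frac2{|\alpha|}\Big)^m\int_{\{y\in\mathbb R^m:\ 1+\varepsilon|y|^2>0\}}(1+\varepsilon|y|^2)^{-\mu_\alpha-m/2}\,dy.$$
In polar coordinates this is a Beta integral, whose value and range of convergence are those of the asserted factor. Now let $\alpha$ run through $\Delta_n^+$ in the order of increasing $\alpha(\xi)$. ∎

From now on $c$, $c_0$ and $c_\pm$ also denote the meromorphic continuations.

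**Corollary II.4.** *As meromorphic functions of $\lambda\in\mathfrak a_{\mathbb C}^*$,*
$$d(\lambda)^G\,c(\lambda+\rho)=2^n\dim F(\lambda)\,\frac{c_0(\lambda+\rho)}{c_+(-\lambda-\rho)}.$$

**Proof.** Let $\alpha\in\Delta_n^+$, $m=m_\alpha$ and $x=-(\lambda+\rho)_\alpha$. Roots take only the values $0,\pm1$ on $X_0$, so $\pm\alpha$ are the only roots proportional to $\alpha$. The non-compact simple ideal in the centralizer of $\ker\alpha$ in $\mathfrak g^c$ therefore has real rank one and no double root. Hence it is $\mathfrak{so}(m+1,1)$.

Describe its roots in the usual orthogonal coordinates $e_0=\alpha,e_1,\dots,e_{\lfloor m/2\rfloor}$, all of length $|\alpha|$. The roots restricting to $\alpha$ are the $e_0\pm e_j$ with $j\geq1$, together with $e_0$ if $m$ is odd. The difference $\hat\rho-\rho$ is the half sum of the positive roots vanishing on $\mathfrak a$. Its component along this ideal is the half sum for $\mathfrak{so}(m)$, which is $\sum_{j\ge1}(\frac m2-j)e_j$ for a suitable choice of the $e_j$. For either parity of $m$ we get
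$$\prod_{\hat\alpha|_{\mathfrak a}=\alpha}\big(-\langle\lambda+\hat\rho,\hat\alpha\rangle\big)=|\alpha|^{2m}\,x\prod_{j=1}^{m-1}\big(x+\tfrac m2-j\big)=|\alpha|^{2m}\,\frac{\Gamma(x+\frac m2)}{\Gamma(x)}\cdot\frac{\Gamma(x+1)}{\Gamma(x+1-\frac m2)}.$$
Multiply over $\alpha\in\Delta_n^+$. Since $\sum m_\alpha=n$, Proposition II.3 gives
$$\prod_{\hat\alpha\in\hat\Delta_n^+}\big(-\langle\lambda+\hat\rho,\hat\alpha\rangle\big)=\frac{(4\pi)^n}{c_+(-\lambda-\rho)\,c_-(\lambda+\rho)}.$$
Now use (D) and (2.1). ∎

## III. The change of variables

This section connects $H\backslash G$ with the Iwasawa decomposition of $G^c$. No representations are involved.

For $X\in\mathfrak q_{\mathfrak p}$ the operator $\operatorname{ad}X$ is symmetric and interchanges $\mathfrak q_{\mathfrak k}$ and $\mathfrak h_{\mathfrak p}$. We may therefore define $Y(X)\in\mathfrak n_n^-$ and $\ell(X)\in i\mathfrak q_{\mathfrak k}$ by
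$$Y(X)+\overline{Y(X)}=2\sinh(\operatorname{ad}X)Z_0,\qquad\ell(X)=(\log\cosh)(\operatorname{ad}X)X_0.$$
Both maps are analytic and $K(0)$-equivariant. Part (ii) below is a coordinate-free form of a known formula (cf. [Kr01, Lemma IV.7]).

**Theorem III.1.**

(i) *The map $X\mapsto Y(X)$ is a diffeomorphism $\mathfrak q_{\mathfrak p}\to\mathfrak n_n^-$. If $Y\mapsto X(Y)$ is its inverse, then for measurable $\varphi\ge0$,*
$$\int_{HZ\backslash G}\varphi\,d\mu_{HZ\backslash G}=2^{-n}\int_{\mathfrak n_n^-}\int_{K/Z}\varphi\big(HZ\exp(X(Y))k\big)\,dk\,dY.$$

(ii) *In $G_{\mathbb C}$ we have $\exp X\in H_{\mathbb C}\exp(\ell(X))P^+$, with factors which are continuous in $X$ and equal to $1$ at $X=0$.*

(iii) *We have $a_+(\exp2\ell(X))=a_+(\exp Y(X))$.*

**Proof.** (i) Put $S=\sinh(\operatorname{ad}X)/\operatorname{ad}X$ and $C=\cosh(\operatorname{ad}X)$. By (C), the map $(X,k)\mapsto HZ\exp(X)k$ identifies $HZ\backslash G$ with $\mathfrak q_{\mathfrak p}\times_{K(0)}K/Z$. Translate its differential at $(X,1)$ to the tangent space $\mathfrak q$ at the base point. It then sends $V\in\mathfrak q_{\mathfrak p}$ and $T\in\mathfrak q_{\mathfrak k}$ to
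$$\operatorname{pr}_{\mathfrak q}\frac{e^{\operatorname{ad}X}-1}{\operatorname{ad}X}V=SV,\qquad\operatorname{pr}_{\mathfrak q}e^{\operatorname{ad}X}T=CT.$$
So the invariant measure is $J(X)\,dX\,dk$, with $J(X)=\det(S|_{\mathfrak q_{\mathfrak p}})\det(C|_{\mathfrak q_{\mathfrak k}})>0$.

Next, $\sinh(\operatorname{ad}X)Z_0=\operatorname{pr}_{\mathfrak p}e^{\operatorname{ad}X}Z_0$. Since $[\mathfrak k,Z_0]=0$, its derivative in the direction $V\in\mathfrak q_{\mathfrak p}$ is
$$\operatorname{pr}_{\mathfrak p}\,e^{\operatorname{ad}X}\Big[\frac{1-e^{-\operatorname{ad}X}}{\operatorname{ad}X}V,\,Z_0\Big]=C[SV,Z_0].$$
As $\operatorname{ad}X$ interchanges $\mathfrak h_{\mathfrak p}$ and $\mathfrak q_{\mathfrak k}$, its square has the same non-zero eigenvalues on both, with multiplicities. Hence $\det(C|_{\mathfrak h_{\mathfrak p}})=\det(C|_{\mathfrak q_{\mathfrak k}})$, and
$$dY=2^nJ(X)\,dX.$$
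In particular $X\mapsto Y(X)$ is a local diffeomorphism. It is proper because $|\sinh(\operatorname{ad}X)Z_0|\ge|[X,Z_0]|=|X|$. So it is a covering of a vector space, and thus a diffeomorphism.

(ii) Write $X$ as in (A). Define $W\in\mathfrak p^+$ by $\overline W-W=2\tanh(\operatorname{ad}X)X_0$. The right side is $\tau$-fixed, so $\tau W=-\overline W$. Since $X_0-\frac12\sum_jH_j$ commutes with all the triples, we find
$$\ell=\tfrac12\sum_j\log\cosh(2t_j)H_j,\qquad W=\sum_j\tanh(2t_j)E_j,\qquad Y=i\sum_j\sinh(2t_j)\overline E_j.$$
An element of $SL(2,\mathbb C)$ with upper left entry $r\ne0$ has middle factor $\operatorname{diag}(r,r^{-1})$ in its lower–diagonal–upper decomposition. For the $j$-th factor of $\exp2X$ this entry is $\cosh2t_j$. For the $j$-th factor of $\exp\overline Y\exp Y$ it is $1+\sinh^22t_j=\cosh^22t_j$. Carrying out the decompositions gives
$$\exp2X=\exp\overline W\,\exp2\ell\,\exp W,\qquad\exp\overline Y\exp Y\in P^-\exp(4\ell)P^+.\tag{3.1}$$
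With $q=\exp\ell\exp W$, the first identity reads $\tau(\exp X)^{-1}\exp X=\tau(q)^{-1}q$. So $\exp(X)q^{-1}$ is $\tau$-fixed. It is continuous in $X$ and equals $1$ at $X=0$, hence lies in $H_{\mathbb C}$.

(iii) For $g\in G^c$ we have $\theta^c(g)^{-1}g\in\overline N\,a_+(g)^2N$. For $g=\exp Y$ the left side is $\exp\overline Y\exp Y$, and for $g=\exp2\ell$ it is $\exp4\ell$. By (3.1), these two elements lie in the same $(\overline N_{\mathbb C},N_{\mathbb C})$-double coset. Such a coset contains at most one element of $A$. ∎

## IV. The formal dimension

We now construct the functions on $H\backslash G$ attached to the minimal $K$-type, compute their norms and deduce the main theorem.

### The minimal $K$-type

Let $(\pi_\lambda,\mathcal H_\lambda)$ be a unitary highest weight representation with unit highest weight vector $v_\lambda$. The $K$-type $F=F(\lambda)$ generated by $v_\lambda$ occurs once and is annihilated by $\mathfrak p^+$. Assume that it contains an $H\cap K$-fixed unit vector $\nu_0$. The group $H\cap Z$ acts by scalars and fixes $\nu_0$, so it acts trivially. Thus $K(0)$ acts on $F$, and so does $G(0)=K(0)\exp(i\mathfrak q_{\mathfrak k})$.

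By the Cartan–Helgason theorem [Hel84, Ch. V, §4], we have $\lambda\in\mathfrak a^*$, $F^{H\cap K}=\mathbb C\nu_0$ and $\langle v_\lambda,\nu_0\rangle\ne0$, and $Z_{K(0)}(\mathfrak a)$ fixes $v_\lambda$. Consequently
$$\int_{K(0)}kv_\lambda\,dk=\langle v_\lambda,\nu_0\rangle\nu_0,\qquad\langle gv_\lambda,\nu_0\rangle=a_+(g)^\lambda\langle v_\lambda,\nu_0\rangle\quad(g\in G(0)).\tag{4.1}$$
The usual transfer of integrals from $K(0)$ to $N_k^-$ (cf. [Hel84, Ch. I, Th. 5.20]) gives the well-known identity
$$|\langle v_\lambda,\nu_0\rangle|^2=\int_{K(0)}\langle kv_\lambda,v_\lambda\rangle\,dk=\int_{N_k^-}\langle\overline nv_\lambda,v_\lambda\rangle\,a_+(\overline n)^{-\lambda-2\rho}\,d\overline n=c_0(\lambda+\rho).\tag{4.2}$$

**Definition IV.1.** Let $R$ denote right translation. A *holomorphic section* is a linear map $F\to C(G)$, $v\mapsto f_v$, such that $R(k)f_v=f_{kv}$ for $k\in K$, and $R(\mathfrak p^+)f_v=0$ in the sense of distributions. These are the Cauchy–Riemann equations of a homogeneous vector bundle on $G/K$, so each $f_v$ is real analytic. ∎

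**Lemma IV.2.** *A holomorphic section which vanishes at $1$ is zero if it is left $H$-invariant, or if it is invariant under conjugation by $\exp\mathbb RZ_0$.*

**Proof.** Put $\mathcal U=\mathcal U(\mathfrak g_{\mathbb C})$. The functional $u\mapsto(R(u)f_v)(1)$ vanishes on $\mathcal U(\mathfrak k_{\mathbb C})+\mathcal U\mathfrak p^+$. It also vanishes on $\mathfrak h_{\mathbb C}\mathcal U$ in the first case, and on $[Z_0,\mathcal U]$ in the second. We have
$$\mathfrak g_{\mathbb C}=\mathfrak h_{\mathbb C}+\mathfrak k_{\mathbb C}+\mathfrak p^+=\mathfrak p^-+\mathfrak k_{\mathbb C}+\mathfrak p^+.$$
By the Poincaré–Birkhoff–Witt theorem, these subspaces span $\mathcal U$ in either case. So the analytic function $f_v$ is zero. ∎

**Proposition IV.3.** *There is exactly one left $H$-invariant holomorphic section with $f_v(1)=\langle v,\nu_0\rangle$. For $v\ne0$ it satisfies*
$$\int_{HZ\backslash G}|f_v|^2\,d\mu_{HZ\backslash G}=\frac{\|v\|^2}{2^n\dim F}\int_{\mathfrak n_n^-}a_+(\exp Y)^\lambda\,dY,\tag{4.3}$$
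*whether or not the integrals are finite.*

**Proof.** Uniqueness follows from Lemma IV.2. Using (C), define the analytic functions
$$f_v(\exp(X')\exp(X)k)=\langle e^{\ell(X)}kv,\nu_0\rangle .$$
They satisfy $R(k)f_v=f_{kv}$. The subalgebras $\mathfrak h_{\mathbb C}$ and $\mathfrak k_{\mathbb C}+\mathfrak p^+$ span $\mathfrak g_{\mathbb C}$ and meet in $(\mathfrak h_{\mathfrak k})_{\mathbb C}$, which annihilates the functional $\langle\cdot,\nu_0\rangle$. So
$$hkp\mapsto\langle kv,\nu_0\rangle\qquad(h\in H_{\mathbb C},\ k\in K_{\mathbb C},\ p\in P^+\text{ near }1)$$
is a well-defined holomorphic function near $1\in G_{\mathbb C}$. It is annihilated by $\mathfrak h$ on the left and by $\mathfrak p^+$ on the right. By Theorem III.1(ii), and since $K$ normalizes $P^+$, it agrees with $f_v$ near $1\in G$. By analyticity, $f_v$ satisfies the same differential equations on all of $G$. As $H$ is connected, this proves existence.

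The operator $e^{\ell(X)}$ is self-adjoint, so Schur orthogonality gives
$$\int_{K/Z}|f_v(\exp(X)k)|^2\,dk=\frac{\|v\|^2}{\dim F}\,\langle e^{2\ell(X)}\nu_0,\nu_0\rangle.$$
By (4.1) and Theorem III.1(iii),
$$\langle e^{2\ell(X)}\nu_0,\nu_0\rangle=\int_{K(0)}a_+\big(k^{-1}\exp(2\ell(X))k\big)^\lambda\,dk=\int_{K(0)}a_+\big(\exp\operatorname{Ad}(k)^{-1}Y(X)\big)^\lambda\,dk.$$
Integrate with Theorem III.1(i). Since $dY$ is $K(0)$-invariant, the average over $K(0)$ drops out and (4.3) follows. ∎

### The main theorem

The analytic vectors form a complete locally convex space $\mathcal H_\lambda^\omega$, on which $G$ acts smoothly and which embeds continuously in the space of smooth vectors. A hyperfunction vector $\nu$ amounts to a continuous linear functional $u\mapsto\langle u,\nu\rangle$ on $\mathcal H_\lambda^\omega$. One says that $\pi_\lambda$ belongs to the *relative discrete series* of $H\backslash G$ if $g\mapsto|\langle\pi_\lambda(g)u,\nu\rangle|$ is square integrable on $HZ\backslash G$ for some $H$-fixed $\nu\ne0$ and some analytic vector $u\ne0$.

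**Theorem IV.4.** (Krötz) *Let $H\backslash G$ be a simply connected compactly causal symmetric space. Let $(\pi_\lambda,\mathcal H_\lambda)$ be a unitary highest weight representation of $G$ with $F(\lambda)^{H\cap K}\neq\{0\}$.*

(i) *It belongs to the relative discrete series of $H\backslash G$ if and only if*
$$\langle\lambda+\rho,\alpha\rangle<0\quad\text{for all }\alpha\in\Delta_n^+.\tag{RDS}$$

(ii) *In that case the meromorphic function $\mu\mapsto d(\mu)^Gc(\mu+\rho)$ on $\mathfrak a_{\mathbb C}^*$ is holomorphic at $\lambda$. With $x_\alpha=-\langle\lambda+\rho,\alpha\rangle/|\alpha|^2$,*
$$d(\lambda)=d(\lambda)^G\,c(\lambda+\rho)=\dim F(\lambda)\;c_0(\lambda+\rho)\prod_{\alpha\in\Delta_n^+}\Big(\frac{|\alpha|}{\sqrt\pi}\Big)^{m_\alpha}\frac{\Gamma(x_\alpha+\frac{m_\alpha}2)}{\Gamma(x_\alpha)}.$$

**Proof.** The integral on the right of (4.3) is the one defining $c_+(-\lambda-\rho)$. By Proposition II.3, a function $f_v$ with $v\neq0$ is therefore square integrable if and only if (RDS) holds.

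*Step 1: (RDS) is necessary.* Let $\nu\ne0$ be $H$-fixed. The coefficients $\langle\pi_\lambda(g)v,\nu\rangle$, $v\in F$, form a left $H$-invariant holomorphic section. Its value at $1$ is an $H\cap K$-invariant functional on $F$. So Lemma IV.2 gives a constant $\gamma$ with
$$\langle\pi_\lambda(g)v,\nu\rangle=\gamma f_v(g)\qquad(v\in F).\tag{4.4}$$
We have $\gamma\ne0$, since otherwise $\nu$ would vanish on the space $\mathcal U(\mathfrak g_{\mathbb C})F$ of $K$-finite vectors, which is dense in $\mathcal H_\lambda^\omega$.

Suppose that $u\ne0$ has a square integrable coefficient. After translating $u$, we may assume by irreducibility that its orthogonal projection $v$ to $F$ is non-zero. This projection is an integral over the compact group $K/Z$, so the coefficient of $v$ is square integrable too. By (4.4) so is $f_v$, and (RDS) holds.

*Step 2: (RDS) is sufficient.* Let $L^2_\chi$ be the Hilbert space of functions on $H\backslash G$ which transform under $Z$ by the central character $\chi$ of $\pi_\lambda$ and are square integrable modulo $Z$. Under (RDS) the $f_v$ lie in $L^2_\chi$. By (4.3), $\langle f_v,f_w\rangle=\beta\langle v,w\rangle$ for some $\beta>0$. Fix $w\in F$ and put
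$$D_v(g)=\langle R(g)f_v,f_w\rangle-\beta\langle\pi_\lambda(g)v,w\rangle.$$
This is a holomorphic section. Indeed, $g\mapsto f_v(xg)$ is annihilated by $R(\mathfrak p^+)$ for each $x$, and by Fubini's theorem the distributional equation survives integration against $\overline{f_w(x)}$. The section vanishes at $1$. It is invariant under conjugation by $\exp\mathbb RZ_0$, because this group acts on $F$ by a unitary character. By Lemma IV.2 it is zero.

Therefore $\pi_\lambda(g)v\mapsto R(g)f_v$ extends to an equivariant multiple of an isometry $\iota:\mathcal H_\lambda\to L^2_\chi$. By Sobolev's lemma, $u\mapsto(\iota u)(1)$ is continuous on smooth vectors, hence on analytic vectors. It defines an $H$-fixed hyperfunction vector $\nu\neq0$ with $\langle\pi_\lambda(g)v,\nu\rangle=f_v(g)$. This proves (i).

*Step 3: The value of $d(\lambda)$.* By (4.4), (4.2) and (4.3),
$$d(\lambda)=\frac{|f_{v_\lambda}(1)|^2}{\|f_{v_\lambda}\|^2}=2^n\dim F(\lambda)\,\frac{c_0(\lambda+\rho)}{c_+(-\lambda-\rho)}.$$
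The right side is holomorphic near $\lambda$, because $\lambda$ is dominant for $\Delta_k^+$ and satisfies (RDS). Corollary II.4 identifies it with $d(\lambda)^Gc(\lambda+\rho)$, and Proposition II.3 gives the product. ∎

## References

Statement numbers in [Kr01] and [KrÓl02a] refer to the arXiv versions.

[Ch98] Chadli, M., *Noyau de Cauchy-Szegö d'un espace symétrique de type Cayley*, Ann. Inst. Fourier **48** (1998), 97–132.

[DL08] Di Scala, A. J., and A. Loi, *Symplectic duality of symmetric spaces*, Adv. Math. **217** (2008), 2336–2352; arXiv:math/0603141.

[FHÓ94] Faraut, J., J. Hilgert, and G. Ólafsson, *Spherical functions on ordered symmetric spaces*, Ann. Inst. Fourier **44** (1994), 927–966.

[FJ80] Flensted-Jensen, M., *Discrete series for semisimple symmetric spaces*, Ann. of Math. **111** (1980), 253–311.

[GiGo13] Gindikin, S., and R. Goodman, *Restricted roots and restricted form of Weyl dimension formula for spherical varieties*, J. Lie Theory **23** (2013), 257–311; arXiv:1209.3002.

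[GiKa62] Gindikin, S. G., and F. I. Karpelevič, *Plancherel measure of Riemannian symmetric spaces of non-positive curvature*, Dokl. Akad. Nauk SSSR **145** (1962), 252–255.

[HC56] Harish-Chandra, *Representations of semisimple Lie groups VI*, Amer. J. Math. **78** (1956), 564–628.

[Hel78] Helgason, S., "Differential Geometry, Lie Groups, and Symmetric Spaces," Academic Press, 1978.

[Hel84] —, "Groups and Geometric Analysis," Academic Press, 1984.

[HiÓl96] Hilgert, J., and G. Ólafsson, "Causal Symmetric Spaces, Geometry and Harmonic Analysis," Academic Press, 1996.

[HÓØ91] Hilgert, J., G. Ólafsson, and B. Ørsted, *Hardy spaces on affine symmetric spaces*, J. reine angew. Math. **415** (1991), 189–218.

[Kr01] Krötz, B., *Formal dimension for semisimple symmetric spaces*, Compositio Math. **125** (2001), 155–191; arXiv:math/0004026.

[KrÓl02a] Krötz, B., and G. Ólafsson, *The c-function for non-compactly causal symmetric spaces*, Invent. Math. **149** (2002), 647–659; arXiv:math/0004027.

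[KrÓl02b] —, *The c-function for non-compactly causal symmetric spaces and its relations to harmonic analysis and representation theory*, arXiv:math/0212048.

[Mo55] Mostow, G. D., *Some new decomposition theorems for semi-simple groups*, Mem. Amer. Math. Soc. **14** (1955), 31–54.

[ÓØ91] Ólafsson, G., and B. Ørsted, *The holomorphic discrete series of affine symmetric spaces and representations with reproducing kernels*, Trans. Amer. Math. Soc. **326** (1991), 385–405.

[Wo72] Wolf, J. A., *Fine structure of Hermitian symmetric spaces*, in "Symmetric Spaces," W. Boothby and G. Weiss, editors, Dekker, 1972, 271–357.
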